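\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bbbn}{\mathbb N}
\newcommand{\FO}{{\rm FO}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Local-Global Limits in Hereditary Classes]{Local-Global Limits in Hereditary Classes:\\ Bounded Expansion and Monadic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C13, 03C98, 05C99; Secondary 03C45, 03E15}
\keywords{Structural limits, modeling, local-global convergence, mass transport, bounded expansion, nowhere dense class, monadic stability}

\begin{abstract}
Graphings, the limits of bounded degree graphs, satisfy a mass transport principle. They can also be chosen so that their Borel colorings reproduce the colorings of the finite graphs, in which case they are called local-global limits. We determine how far these properties extend to first-order limits of graphs with unbounded degrees. A monotone class of graphs admits local-global modeling limits if and only if it has bounded expansion. If the vertices in a null set are allowed to be classes of a countable Borel equivalence relation, then every nowhere dense class admits local-global limits, and these satisfy the Strong Finitary Mass Transport Principle for all definable relations. The hereditary classes of graphs with limits of this second kind are exactly the monadically stable ones.
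\end{abstract}

\maketitle

\section{Introduction}

The limit theory of bounded degree graphs rests on two notions of convergence. Local convergence \cite{BS} records the neighborhood of a random vertex. Local-global convergence \cite{BR,HLS} does so for all vertex colorings at once, and thereby detects global features such as expansion. Hatami, Lov\'asz and Szegedy \cite{HLS} proved that graphings serve as limits even for the second notion.

A framework without degree bounds was developed by Ne\v set\v ril and Ossona de Mendez \cite{Memoir,Trees}. The \emph{Stone pairing} $\langle\phi,\mathbf A\rangle$ is the probability that the first-order formula $\phi$ holds in $\mathbf A$ when its free variables are sampled independently, uniformly if $\mathbf A$ is finite. A sequence $(\mathbf A_n)$ of finite structures is \emph{$\FO$-convergent} if all its Stone pairings converge. A \emph{modeling} is a structure $\mathbf L$ on a standard Borel space with a probability measure $\nu$, in which all definable sets are Borel. It is an \emph{$\FO$-limit} of $(\mathbf A_n)$ if $\langle\phi,\mathbf L\rangle=\lim_n\langle\phi,\mathbf A_n\rangle$ for all $\phi$.

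Consider the following property of a binary relation $R$ on $\mathbf L$, required for all measurable sets $X,Y$ and all integers $a,b\geq0$:
\begin{quote}
if each $x\in X$ satisfies $R(x,y)$ for at least $a$ elements $y\in Y$, and each $y\in Y$ satisfies $R(x,y)$ for at most $b$ elements $x\in X$, then $a\,\nu(X)\leq b\,\nu(Y)$.
\end{quote}
For the adjacency relation this is the \emph{Strong Finitary Mass Transport Principle} of \cite{Trees}. If it holds for every $R$ definable with parameters, we speak of the \emph{Definable Mass Transport Principle}. The following results are known.
\begin{itemize}
\item A monotone class of graphs that admits modeling $\FO$-limits is nowhere dense \cite{Memoir}.
\item Monadically stable classes, and nowhere dense classes in particular, admit modeling $\FO$-limits (Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO}).
\item The Strong Finitary Mass Transport Principle can be achieved for forests \cite{Trees}, for bounded path-width \cite{Gaj}, and for bounded tree-width \cite{GKM}.
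\end{itemize}
The general construction of \cite{BNO} controls neither mass transport nor the Borel colorings of the limit. Ne\v set\v ril and Ossona de Mendez proposed extending both features of graphings to nowhere dense classes: see \cite[Conjecture 6.1]{JSL}, restated in \cite{GKM}, for mass transport, and \cite{LG} for local-global limits.

We admit all Borel colorings of the limit, as in \cite{HLS}. They then cannot be tested by arbitrary first-order formulas. For instance, a limit of paths has a Borel coloring that uses two colors and has no bichromatic edge, and no finite path has one. We therefore read colors only at elements that a random element determines up to finitely many choices.

A \emph{probe} is a formula $\phi(x,y_1,\dots,y_m)$ for which there is an integer $d$ such that, in every structure, each $x$ has at most $d$ solutions $\bar y$. For a finite set $\Phi$ of probes and a measurable coloring $c:A\to[k]$, the \emph{statistic} of $c$ is the vector with coordinates
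$$\int\bigl|\{\bar y:\ \mathbf A\models\phi(x,\bar y)\text{ and }c(\bar y)=\tau\}\bigr|\,{\rm d}\nu(x)\qquad(\phi\in\Phi,\ \tau\in[k]^{|\bar y|}).$$
The \emph{profile} $Q_{\Phi,k}(\mathbf A)$ is the closure of the set of these vectors. A sequence is \emph{local-global convergent} if it is $\FO$-convergent and each profile converges in the Hausdorff metric. By compactness, every sequence has such a subsequence. A \emph{local-global limit} is an $\FO$-limit whose profiles are the limit profiles. For bounded degree graphs, the probes that enumerate a ball give the colored neighborhood statistics of \cite{BR,HLS}.

Our first result extends the theorem of Hatami, Lov\'asz and Szegedy to planar graphs, to proper minor-closed classes and further, and shows where the extension stops.

\begin{theorem}\label{thm:be}
A monotone class of graphs has bounded expansion if and only if every local-global convergent sequence in it has a modeling as a local-global limit.
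\end{theorem}

Thus nowhere dense classes need a more general limit object. It is enough to relax the definition on a null set. A \emph{quotient modeling} is a structure $\mathbf L$ with a standard Borel probability space $(Z,\nu)$ and a surjection $\pi:Z\to L$ such that:
\begin{itemize}
\item the preimage of every definable set, equality included, is Borel;
\item all fibers of $\pi$ are countable, and almost every point is alone in its fiber.
\end{itemize}
A subset of $L$ is \emph{measurable} if its preimage is Borel. Measures and Stone pairings are computed in $Z$. Modelings are the case where $\pi$ is injective.

\begin{theorem}\label{thm:ms}
For a hereditary class $\mathcal C$ of graphs, the following are equivalent:
\begin{enumerate}
\item $\mathcal C$ is monadically stable;
\item every $\FO$-convergent sequence in $\mathcal C$ has, as an $\FO$-limit, a quotient modeling that satisfies the Definable Mass Transport Principle;
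\item every local-global convergent sequence in $\mathcal C$ has such a quotient modeling as a local-global limit.
\end{enumerate}
The implications $(1)\Rightarrow(3)\Rightarrow(2)$ hold for every class of finite structures with a countable relational signature.
\end{theorem}

A monotone class is monadically stable exactly when it is nowhere dense \cite{AA}. Hence, with quotient modelings, both features of graphings extend to all nowhere dense classes. In particular the conclusion of \cite[Conjecture 6.1]{JSL} holds for quotient modelings. We do not claim it for modelings.

Several ingredients come from earlier work. Naming countably many colorings in advance is the idea of \cite{HLS}. Section~\ref{sec:be} uses transitive fraternal augmentations \cite{Sparsity}, and quantifier elimination with unary functions in the spirit of \cite{DKT}. Section~\ref{sec:ms} follows \cite{BNO} in amalgamating countable models independently over a base that makes random elements independent. The difference is that each of our models carries an entire orbit of a measure preserving action. Borel structures presented by a non-injective map are studied in \cite{HN}.

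\section{Preliminaries}

The signature $\lambda$ of our structures is relational and countable. A class is \emph{hereditary} if it is closed under induced substructures, and a class of graphs is \emph{monotone} if it is closed under subgraphs. We use without mention the Lusin--Novikov theorem \cite[18.10]{Kechris}: a Borel set with countable sections is a countable union of graphs of Borel partial functions. It shows, for example, that the integrand in the definition of a statistic is measurable.

The \emph{$p$-subdivision} of a graph replaces each edge by a path with $p$ inner vertices. For a class $\mathcal C$, consider the graphs whose $p$-subdivision is a subgraph of a member of $\mathcal C$. The class has \emph{bounded expansion} if these graphs have bounded average degree for each $p\geq0$. It is \emph{nowhere dense} if they have bounded clique number for each $p$. The graphs in a bounded expansion class have orientations of bounded out-degree. Bounded expansion is preserved by making one vertex universal, by the lexicographic product with a fixed clique, and by contracting vertex-disjoint stars \cite{Sparsity}.

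A complete theory is \emph{monadically stable} if all expansions of its models by unary predicates are stable. A class is monadically stable if every completion of its theory is. Equivalently, it does not transduce all finite linear orders (see \cite{BL,BNO}).

Let $N$ be a countable model of a stable theory, inside a large saturated model. A set $A$ is \emph{independent} from $B$ (over $N$) if every formula over $N\cup B$ satisfied by a tuple from $A$ is satisfied by a tuple from $N$. This is forking independence, and we use its standard symmetry, transitivity and extension properties \cite[Chapter 8]{TZ}. We also need two further facts.
\begin{enumerate}[(F1)]
\item For every formula $\phi(\bar x,\bar y)$ over $N$ and every $\bar b$, there is a formula $\psi(\bar x)$ over $N$ such that $\phi(\bar a,\bar b)\leftrightarrow\psi(\bar a)$ for all $\bar a$ independent from $\bar b$. This includes all $\bar a$ in $N$, and these determine $\psi$ up to equivalence.
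\item Suppose that the theory is monadically stable, that $A,B$ are independent, and that $c$ is an element. Then $A\cup\{c\},B$ are independent, or $A,B\cup\{c\}$ are independent.
\end{enumerate}
Fact (F1) is definability of types. Fact (F2) holds because dependence of sets is then witnessed by single elements, and is transitive on elements \cite[Lemma 4.2.6]{BaSh}.

We close the section with two standard lemmas.

\begin{lemma}\label{lem:aug}
Let the graphs $G_n$ form a class with bounded expansion. Let $f_n,g_n$ send each vertex of $G_n$ to itself or to a neighbor. Adding all edges $\{f_n(x),g_n(x)\}$ and $\{x,f_n(g_n(x))\}$, loops excepted, preserves bounded expansion.
\end{lemma}
\begin{proof}
In the lexicographic product of $G_n$ with $K_3$, contract for each $y$ the star with center $(y,0)$ whose leaves are the $(x,1)$ with $f_n(x)=y$ and the $(x,2)$ with $g_n(x)=y$. The result contains the augmented graph.
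\end{proof}

\begin{lemma}\label{lem:stable}
Let $N$ be a countable model of a monadically stable theory.
\begin{enumerate}
\item The type over $N$ of a finite independent family of tuples is a Borel function of the types of these tuples over $N$.
\item The union of an independent family of elementary extensions of $N$ is an elementary extension of each of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it suffices to treat two tuples, of types $p$ and $q$. By (F1), they satisfy $\phi$ if and only if some $\psi\in p$ defines in $N$ the set $\{\bar a:\phi(\bar a,\bar y)\in q\}$. This condition is Borel.

For (2), induction and directed unions reduce the claim to two models $M_1,M_2$. We apply the Tarski--Vaught test. Suppose that $\phi(c,\bar a,\bar b)$ holds, with $\bar a$ in $M_1$ and $\bar b$ in $M_2$. By (F2) we may assume that $M_1\cup\{c\}$ is independent from $M_2$. Take $\psi$ from (F1) for $\bar b$. Then $\psi(c,\bar a)$ holds, so $\psi(c',\bar a)$ holds for some $c'\in M_1$. Hence $\phi(c',\bar a,\bar b)$ holds.
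\end{proof}

\section{What does a probe see?}\label{sec:sys}

This section contains the part common to our two constructions. Fix a local-global convergent sequence $(\mathbf A_n)$ with limit profiles $Q_{\Phi,k}$, and a nonprincipal ultrafilter $\mathcal U$. Let $\mathbf M$ be the ultraproduct. If $\mathbf M$ is finite then, with the uniform measure, it has all the properties we seek. So we assume $|A_n|\to\infty$.

An \emph{internal set} is a sequence of subsets $B_n\subseteq A_n$, and an \emph{internal map} is a sequence of maps $f_n:A_n\to A_n$. Operations and requirements on them are understood separately for each $n$. They define subsets and maps of $M$, to which \L o\'s's theorem applies. Expanded by countably many of them, $\mathbf M$ is $\aleph_1$-saturated. For a family $\B$ of internal sets, a \emph{$\B$-coloring} is a finite coloring whose color classes belong to $\B$.

\begin{definition}
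A \emph{system} consists of a countable Boolean algebra $\B$ of internal sets and a countable monoid $\F$ of internal maps with the following properties.
\begin{enumerate}[({A}1)]
\item $\B$ is closed under preimages by $\F$. For every $\lambda$-formula $\phi$ and every tuple $\bar f$ from $\F$, it contains $[\phi(\bar f)]=\{x:\phi(\bar f(x))\}$.
\item For every $f\in\F$, some $\B$-coloring gives $x$ and $f(x)$ different colors whenever $f(x)\neq x$.
\item For all $\Phi$ and $k$, a dense set of points of $Q_{\Phi,k}$ are limits of the statistics of $\B$-colorings.
\end{enumerate}
\end{definition}

Any countable monoid $\F$ belongs to a system. Indeed, three colors suffice in (A2), each $Q_{\Phi,k}$ is separable, and we can close $\B$ under the requirements in $\omega$ steps. Further requirements will be met by the same closure process.

The \emph{type} of $a\in M$ is $\{B\in\B:a\in B\}$. By saturation, the set $S$ of types is the Stone space of the algebra that $\B$ induces on $M$. We identify members of $\B$ with the corresponding clopen sets, so the continuous colorings of $S$ are given by the $\B$-colorings. The monoid $\F$ acts continuously on $S$. The formula
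$$\mu(B)=\lim_{\mathcal U}|B_n|/|A_n|$$
determines a Borel probability measure on $S$. We write $\F a=\{f(a):f\in\F\}$.

A quotient modeling $\mathbf L$ is \emph{charted} by the system if there are a conull Borel set $S_0\subseteq S$, measurable maps $p\mapsto f[p]$ from $S_0$ to $L$ (for $f\in\F$), and a measurable map $\theta:L\to S$ such that:
\begin{itemize}
\item $p\mapsto{\rm id}[p]$ sends $\mu$ to $\nu$, and $\theta(f[p])=f(p)$;
\item for all $\phi$ and $\bar f$, we have $\mathbf L\models\phi(\bar f[p])$ if and only if $p\in[\phi(\bar f)]$.
\end{itemize}

\begin{lemma}\label{lem:profile}
Assume that $\F a$ induces an elementary substructure of $\mathbf M$ for every $a\in M$, and that $\mathbf L$ is charted by the system. Assume also the following.
\begin{quote}
$(*)$ For every measurable $c:L\to[k]$, all $f_1,\dots,f_m\in\F$ and every $\epsilon>0$, there are $\B$-colorings $c_1,\dots,c_m$ and colorings $c^n:A_n\to[k]$ such that, for each $i$,
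$$\mu\{p:c(f_i[p])\neq c_i(p)\}<\epsilon,\qquad\lim_{\mathcal U}\Pr_{x\in A_n}\bigl[c^n(f_i(x))\neq c_i(x)\bigr]<\epsilon.$$
\end{quote}
Then $Q_{\Phi,k}(\mathbf L)=Q_{\Phi,k}$ for all $\Phi$ and $k$.
\end{lemma}
\begin{proof}
Let $\phi$ be a probe. The finitely many solutions of $\phi(a,\bar y)$ lie in the elementary substructure $\F a$. By saturation, finitely many tuples $\bar f_1,\dots,\bar f_s$ from $\F$ give all solutions for all $a$. Let $B_j\in\B$ be the set of $x$ for which $\bar f_j(x)$ is a solution distinct from $\bar f_1(x),\dots,\bar f_{j-1}(x)$. The $(\phi,\tau)$-coordinate of the statistic of a coloring $c$ is then
$$\sum_j\Pr_{x\in A_n}\bigl[x\in B_j,\ c(\bar f_j(x))=\tau\bigr]\qquad\text{or}\qquad\sum_j\mu\{p\in B_j:c(\bar f_j[p])=\tau\}.$$
The first expression is valid in $\mathbf A_n$ for $\mathcal U$-almost all $n$, and the second in $\mathbf L$.

If $c$ is a $\B$-coloring, the statistic of $c\circ\theta$ is therefore the $\mathcal U$-limit of the statistics of $c$. By (A3), $Q_{\Phi,k}\subseteq Q_{\Phi,k}(\mathbf L)$.

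Conversely, let $c$ be a measurable coloring of $L$, and apply $(*)$ to all maps used above for the probes in $\Phi$. The statistic of $c$ differs from the $\mathcal U$-limit of the statistics of $c^n$ by $O(\epsilon)$, with a constant independent of $\epsilon$. That limit belongs to the closed set $Q_{\Phi,k}$.
\end{proof}

\section{Limits in Classes with Bounded Expansion}\label{sec:be}

In this section the structures $\mathbf A_n=G_n$ are graphs from a class with bounded expansion. We choose a system for which $S$ itself is the limit.

\begin{lemma}\label{lem:besys}
There is a system with the following properties.
\begin{enumerate}[(B1)]
\item $\F$ contains a constant map. It also contains maps $e_1,\dots,e_d$ such that distinct $x,y$ are adjacent if and only if $y=e_i(x)$ or $x=e_i(y)$ for some $i$.
\item For $f,g\in\F$ there are finitely many $h\in\F$ such that every $x$ satisfies $f(x)=hg(x)$ or $g(x)=hf(x)$ for one of them.
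\item For $f\in\F$ and $B\in\B$ there is $s\in\F$, called a \emph{section of $f$ in $B$}, such that $s(u)\in B$ and $fs(u)=u$ for all $u\in f(B)$.
\item For $f\in\F$ and $\epsilon>0$ there is a $\B$-coloring each class $P$ of which is \emph{small}, meaning $|P_n|\leq1$, or \emph{light}, meaning $|f_n^{-1}(P_n)|\leq\epsilon|A_n|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set of internal maps \emph{sparse} if, for each finite subset, adding the edges $\{x,f(x)\}$ for $f$ in that subset to the graphs $G_n$ preserves bounded expansion. Sparseness passes to increasing unions. It thus suffices to meet each requirement while keeping the set of maps sparse.

The maps $e_i$ list the out-neighbors in an orientation of bounded out-degree, with $e_i(x)=x$ when the list is exhausted. A constant map makes one vertex universal. Compositions are allowed by Lemma~\ref{lem:aug}. By the same lemma, the edges $\{f(x),g(x)\}$ may be added and have an orientation of bounded out-degree. Its out-neighbor maps and the identity give (B2). In (B3), put $s(u)=u$ outside $f(B)$, so that $s$ uses only edges of $f$.

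For (B4), give $y$ the weight $|f_n^{-1}(y)|/|A_n|$. Make each vertex of weight above $\epsilon/2$ a small class. Group the others greedily into classes of weight at most $\epsilon$, all but one of weight above $\epsilon/2$. The numbers of classes of both kinds are bounded independently of $n$, and we pad with empty classes. It is enough to do this for rational $\epsilon$.
\end{proof}

Fix such a system. By (B2), the relation ``$u\in\F v$'', read as $u\preceq v$, is a total preorder on each $\F a$. Together with (A2), this shows that distinct elements of $\F a$ have distinct types. By (B3), $f(B)=\{u:s(u)\in B,\ fs(u)=u\}$ belongs to $\B$.

Let $\mathbf M^+$ be the structure on $M$ with unary predicates $\B$ and unary functions $\F$. By (B1), adjacency is definable in it.

\begin{lemma}\label{lem:qe}
In $\mathbf M^+$, every formula with free variables is equivalent to a quantifier-free one. Every nonempty $\F$-closed set $D\subseteq M$ induces an elementary substructure.
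\end{lemma}
\begin{proof}
We first show that a quantifier-free formula $\psi(y)$ with parameters in $D$ that has a solution $b\in M\setminus D$ also has one in $D$. We may assume that each atom of $\psi$ either has no parameter or has the form $t(y)=a'$ with $t\in\F$ and $a'\in D$.

Take the maps $t$ that occur in this way, together with the identity and a constant map. Let $T_0$ consist of those with $t(b)\in D$, and $T_1$ of the others. Both sets are nonempty. Choose $f\in T_0$ with $f(b)$ greatest and $g\in T_1$ with $g(b)$ least for $\preceq$, and put $a=f(b)$. Since $g(b)\notin D\supseteq\F a$, there are $h,h_t\in\F$ such that $y=b$ satisfies
$$f(y)=hg(y),\qquad t(y)=h_tf(y)\quad(t\in T_0),\qquad g(y)=h_tt(y)\quad(t\in T_1).$$
Let $B\in\B$ be the set of all $y$ that satisfy these identities and agree with $b$ on the parameter-free atoms of $\psi$. Let $K$ be the finite set of all $h_t(a')$, where $t\in T_1$ and $a'$ is a parameter of $\psi$.

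Suppose that $y\in B$, $f(y)=a$ and $g(y)\notin K$. For $t\in T_0$ we get $t(y)=t(b)$. For $t\in T_1$, neither $t(y)$ nor $t(b)$ is a parameter of $\psi$. Hence $y$ satisfies $\psi$, and it remains to find such a $y$ in $D$.

Put $B_0=g(B)$. Given $B_i$, let $s_i$ be a section of $h$ in $B_i$, and put
$$u_i=s_i(a),\qquad B_{i+1}=\{u\in B_i:\ s_ih(u)\neq u\}.$$
We have $u_i\in D$, $hg(b)=a$ and $g(b)\notin D$, so $g(b)$ lies in every $B_i$. Therefore $h(u_i)=a$ and $u_i\in B_i\setminus B_{i+1}$. The $u_i$ are thus distinct, and one of them lies outside $K$. Its image under a section of $g$ in $B$ is the required $y$.

Now let $\psi(y,x_1,\dots,x_m)$ be quantifier-free, with $m\geq1$. By the above, if $\psi(y,\bar a)$ has a solution then it has one of the form $f(a_i)$. By saturation, finitely many pairs $(f,i)$ suffice for all $\bar a$. This eliminates $\exists y$, and the first assertion follows by induction. The second follows from the Tarski--Vaught test.
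\end{proof}

\begin{lemma}\label{lem:embed}
There is a map $e:S\to M$ that commutes with $\F$, such that $e(p)$ has type $p$ for all $p$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal such map defined on an $\F$-closed set $D\subseteq S$. Suppose that $p\notin D$. We seek an element $a$ of type $p$ with $f(a)=e(f(p))$ whenever $f(p)\in D$.

By saturation it suffices to satisfy one condition $a\in B$, where $B$ is a clopen neighborhood of $p$, and the conditions for finitely many maps $f_1,\dots,f_m$. We may assume $m\geq1$. Let $b$ have type $p$, and choose $f$ among the $f_i$ with $f(b)$ greatest. After shrinking $B$, we have $f_i=h_if$ on $B$ for some $h_i\in\F$. The set $f(B)\in\B$ contains $f(b)$, so it contains $e(f(p))$, which has the same type. Pick $a\in B$ with $f(a)=e(f(p))$. Then $f_i(a)=h_ie(f(p))=e(f_i(p))$, as required.

So $a$ exists. Distinct elements of $\F a$ have distinct types, hence $e(f(p))=f(a)$ defines an extension of $e$ to $D\cup\F p$. This contradicts maximality.
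\end{proof}

\begin{lemma}\label{lem:bepos}
Let $\mathbf L$ be the graph on $S$ defined by the formula in {\rm(B1)}, with the measure $\mu$. Then $\mathbf L$ is a modeling and a local-global limit of $(G_n)$.
\end{lemma}
\begin{proof}
View $S$ as a structure in the language of $\mathbf M^+$. By Lemmas~\ref{lem:qe} and~\ref{lem:embed}, $e$ is an elementary embedding. In particular $\mathbf L$ and $\mathbf M$ satisfy the same sentences. Every formula $\phi$ with free variables is equivalent to one and the same quantifier-free formula in $\mathbf M^+$, in $S$, and in $\mathcal U$-almost all $G_n$. Atomic formulas define closed sets in the powers of $S$, so $\mathbf L$ is a modeling.

Consider an atom $f(x_i)=g(x_j)$ of the quantifier-free formula, with $i\neq j$. Take the coloring from (B4) for $f$ and $\epsilon$, and replace the atom by ``$f(x_i)$ and $g(x_j)$ lie in a common small class''. The truth value changes only if they lie in a common light class. Conditioning on $x_j$ shows that this has probability at most $\epsilon$, both in $G_n$ and in $\mathbf L$.

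After all replacements we have a Boolean combination of conditions $x_i\in B$ with $B\in\B$. Its probability in $\mathbf L$ is the $\mathcal U$-limit of its probabilities in $G_n$. Letting $\epsilon\to0$ gives $\langle\phi,\mathbf L\rangle=\lim_n\langle\phi,G_n\rangle$.

Finally, $\mathbf L$ is charted with $f[p]=f(p)$ and $\theta={\rm id}$. To check $(*)$, choose a continuous coloring $c'$ that agrees with $c$ outside a set of measure less than $\epsilon$ for the finite measure $\sum_i(f_i)_*\mu$. Take $c_i=c'\circ f_i$, and let $c^n$ be the coloring of $G_n$ given by $c'$. Lemma~\ref{lem:profile} applies.
\end{proof}

\section{Forcing Cliques}

For the converse, we construct graphs in which every coloring behaves as if the subdivided edges came from subdivided cliques. On a standard Borel space, this forces such cliques to exist.

Fix $t\geq2$. Let $P_k$ be the set of laws of $(\xi_1,\xi_2)$, where $(\xi_1,\dots,\xi_t)$ is a random element of $[k]^t$ whose law is invariant under permutations of the coordinates. This is a compact set of $k\times k$ matrices.

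\begin{lemma}\label{lem:clique}
Let $\Sigma\subseteq L^2$ be the edge relation of a Borel graph on a standard Borel space, and let $\eta$ be a probability measure on $\Sigma$. Assume that $(c\times c)_*\eta\in P_k$ for all $k$ and all Borel $c:L\to[k]$. Then the graph contains $K_t$.
\end{lemma}
\begin{proof}
Identify $L$ with a Borel subset of $\{0,1\}^{\bbbn}$, and color each point by its first $j$ digits. We get a probability measure on $(\{0,1\}^j)^t$ in which each pair of coordinates is distributed as the truncation of $\eta$. Append zeros to obtain a measure on the compact space $(\{0,1\}^{\bbbn})^t$, and take a weak accumulation point as $j\to\infty$. Each of its pair marginals agrees with $\eta$ on cylinders, hence equals $\eta$. So almost every $t$-tuple has all its pairs in $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:beneg}
Let $\mathcal C$ be a monotone nowhere dense class without bounded expansion. Then some local-global convergent sequence in $\mathcal C$ has no modeling as a local-global limit.
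\end{lemma}
\begin{proof}
Choose $p$ such that $\mathcal C$ contains $p$-subdivisions of graphs of arbitrarily large average degree. Choose $t\geq 2$ such that the $(2p+1)$-subdivision of $K_t$ is not in $\mathcal C$. Let $n\geq2$.

\emph{An unbalanced graph.} For every $d$, the class contains the $p$-subdivision of a bipartite graph of minimum degree at least $d$, with parts $U',W'$ satisfying $|U'|\leq|W'|$. Put each vertex of $U'$ into $U$ independently with probability $1/(4n^4)$. Let $W$ be the set of vertices of $W'$ with at least $t$ neighbors in $U$. For large $d$,
$$\mathbb E\bigl(|W|-n^4|U|\bigr)\geq|W'|/2-|U'|/4>0.$$
Fix an outcome with $|W|>n^4|U|$, and keep exactly $t$ edges from each $w\in W$ to $U$.

\emph{Choosing pairs.} Independently for each $w\in W$, choose a uniformly random pair $\{u_w,v_w\}$ of distinct neighbors. For $c:U\to[n]$ put
$$m_c=\frac1{2|W|}\sum_{w\in W}\bigl(\delta_{(c(u_w),c(v_w))}+\delta_{(c(v_w),c(u_w))}\bigr).$$
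If $c$ takes its values in $[k]$ then $\mathbb E\,m_c\in P_k$. To see this, list in random order the colors of the $t$ neighbors of a random $w$. By Hoeffding's inequality, the probability that some entry of some $m_c$ is more than $1/n$ away from its expectation is at most
$$2n^{|U|+2}\exp(-2|W|/n^2)\leq2\bigl(n^3{\rm e}^{-2n^2}\bigr)^{|U|}<1.$$
Fix a choice of pairs with no such deviation.

\emph{The sequence.} In the $p$-subdivision keep $U$ and, for each $w$, the path of length $2p+2$ from $u_w$ through $w$ to $v_w$. Repeatedly delete a vertex of $U$ of degree at most two, together with the interiors of its paths. At most $2|U|$ paths are lost. The resulting graph $G_n$ belongs to $\mathcal C$ and has $(2p+1+o(1))|W|$ vertices.

Let $\phi(x,y_1,y_2)$ say that $y_1,y_2$ have degree at least three and are the ends of a path of length $2p+2$ with midpoint $x$, whose inner vertices have degree two. This is a probe, with at most two solutions for each $x$. Its solutions in $G_n$ are the triples $(w,u_w,v_w)$ and $(w,v_w,u_w)$ of the remaining paths. Thus the statistic of a $k$-coloring $c$ is $\frac2{2p+1}m_c+o(1)$, uniformly in $c$, where $c$ is extended arbitrarily to the deleted vertices of $U$. Pass to a local-global convergent subsequence. Its limit profiles satisfy
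$$Q_{\{\phi\},k}\subseteq\tfrac2{2p+1}\,P_k\qquad\text{for all }k.$$

\emph{No limit exists.} Suppose that a modeling $\mathbf L$ is a local-global limit. Let $\Sigma$ be the graph defined by $\exists x\,\phi(x,y_1,y_2)$. For Borel $D\subseteq L^2$ put
$$\eta(D)=\frac{2p+1}2\int\bigl|\{(y_1,y_2)\in D:\mathbf L\models\phi(x,y_1,y_2)\}\bigr|\,{\rm d}\nu(x).$$
By the inclusion above, $\eta$ satisfies the hypotheses of Lemma~\ref{lem:clique}, so $\Sigma$ contains $K_t$. This is a first-order sentence, and it therefore holds in some $G_n$. Then $G_n$ contains the $(2p+1)$-subdivision of $K_t$, a contradiction.
\end{proof}

\begin{thmone}
A monotone class of graphs has bounded expansion if and only if every local-global convergent sequence in it has a modeling as a local-global limit.
\end{thmone}
\begin{proof}
Classes with bounded expansion are covered by Lemma~\ref{lem:bepos}, and the other nowhere dense classes by Lemma~\ref{lem:beneg}. Every remaining monotone class contains an $\FO$-convergent sequence with no modeling $\FO$-limit \cite{Memoir}. Take a local-global convergent subsequence of it.
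\end{proof}

\section{Limits in Monadically Stable Classes}\label{sec:ms}

We return to the setting of Section~\ref{sec:sys}, with all $\mathbf A_n$ in a monadically stable class. Identifying all elements of equal type could now create new relations, as the previous section indicates. We will only make identifications within the orbits of a countable group.

\subsection{Construction of the Limit}

Let $\Gamma$ denote the group of invertible elements of $\F$. Choose a system with the following properties.
\begin{enumerate}[(S1)]
\item For every $\lambda$-formula $\phi(y,\bar z)$ and every tuple $\bar f$ from $\F$, possibly empty, there is $g\in\F$ such that $\exists y\,\phi(y,\bar f(x))$ implies $\phi(g(x),\bar f(x))$. If all maps in $\bar f$ are constant, so is $g$.
\item For every $\lambda$-formula $\phi(x,\bar y)$ and $\epsilon>0$, there are finitely many constant maps in $\F$ whose values meet every set $\phi(\mathbf A_n,\bar b)$ with more than $\epsilon|A_n|$ elements.
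\item For $f\in\F$ there are $s_f,\gamma_f\in\Gamma$ such that the cycles of $s_f$ are the nonempty fibers of $f$, and $\gamma_f$ agrees with $f$ at some point of each such fiber.
\item Let $f_1,\dots,f_m\in\F$, and let $c_1,\dots,c_m$ be $\B$-colorings. Join $(x,i)$ and $(y,j)$ in $A_n\times[m]$ if $f_i(x)=f_j(y)$ and $c_i(x)\neq c_j(y)$. For some maximal matching of this graph, there are $B_{ij}\in\B$ and $\gamma_{ij}\in\Gamma$ with the following property: $(x,i)$ is matched into $A_n\times\{j\}$ exactly when $x\in B_{ij}$, and its partner is then $(\gamma_{ij}(x),j)$.
\end{enumerate}
Each instance can be met by adding finitely many sets and maps. For (S2), the sets $\phi(\mathbf A_n,\bar b)$ form families of bounded VC-dimension. Such families have $\epsilon$-nets of size bounded in terms of $\epsilon$ and the dimension \cite{HW}. For (S3) and (S4), a partial injection of a finite set extends to a permutation, which we add together with its inverse.

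Let $N\subseteq M$ be the set of values of the constant maps in $\F$. By (S1), we have $N\prec\F a\prec\mathbf M$ as $\lambda$-structures, for all $a\in M$.

The group $\Gamma$ preserves $\mu$. By (A2), distinct elements of an orbit $\Gamma a$ have distinct types. For constant $f$, the permutation $s_f$ is a single cycle on each $A_n$. Hence all orbits in $S$ are infinite, and $\mu$ has no atoms. Let $S_0$ be obtained from $S$ by removing the types of the elements of $N$. It is conull and $\Gamma$-invariant.

For each orbit $O\subseteq S_0$, choose $a\in M$ with type in $O$, and let $M_O$ be a copy of $\F a$ with its action of $\F$. For $p\in O$, let $a_p\in M_O$ be the unique element of $\Gamma a$ of type $p$. Thus
$$a_{\gamma(p)}=\gamma(a_p)\quad(\gamma\in\Gamma),\qquad M_O=\F a_p.$$
Place the $\lambda$-structures $M_O$ independently over $N$ in a large model of the theory of $\mathbf M$, and let $\mathbf L$ be their union. The sets $M_O\setminus N$ are pairwise disjoint, and we call them \emph{blocks}. By Lemma~\ref{lem:stable}, every $M_O$ is an elementary substructure of $\mathbf L$. Put
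$$Z=N\ \sqcup\ S_0\ \sqcup\ \{(p,f)\in S_0\times\F:\ f(a_p)\notin N\cup\Gamma a_p\}.$$
Let $\pi$ be the identity on $N$, and let $\pi(p)=a_p$ and $\pi(p,f)=f(a_p)$. Let $\nu$ be the measure $\mu$ on $S_0\subseteq Z$.

\begin{lemma}\label{lem:fo}
$\mathbf L$ is a quotient modeling and an $\FO$-limit of $(\mathbf A_n)$.
\end{lemma}
\begin{proof}
By (A1), the condition $f(a_p)\in N\cup\Gamma a_p$ is open in $p$, so $Z$ is standard Borel. The map $\pi$ is onto, its fibers are countable, and the points of $S_0$ are alone in their fibers.

Write $p\in S_0$ as $(p,{\rm id})$. Split $Z^m$ into countably many Borel pieces by fixing the following data:
\begin{itemize}
\item the coordinates that lie in $N$, and their values;
\item the maps $f_i$ of the other coordinates $(p_i,f_i)$, and the partition of these indices according to the orbit of $p_i$;
\item elements $\gamma_i\in\Gamma$ with $p_i=\gamma_i(p_j)$, where $j$ is the first index in the part of $i$.
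\end{itemize}
On one piece, the part with first index $j$ represents the tuple $(f_i\gamma_i(a_{p_j}))_i$. By (A1), its $\lambda$-type over $N$ is a continuous function of $p_j$. The tuples of the different parts are independent. By Lemma~\ref{lem:stable}, the type of the entire tuple is a Borel function on $Z^m$. Hence $\mathbf L$ is a quotient modeling. It satisfies the same sentences as $N$, and so as $\mathbf M$.

Let $\mu_m$ be the measure on the space of $\lambda$-types of $m$-tuples over $N$ that assigns to each formula the $\mathcal U$-limit of its probability in $\mathbf A_n$. Under $\mu_m$, the types of the $m$ coordinates have joint law $\mu_1^{\otimes m}$. Let $\phi(x_j,x_1,\dots,x_{j-1})$ be a formula over $N$. By (S2), the probability that it holds while $\phi(b,x_1,\dots,x_{j-1})$ fails for all $b\in N$ is at most $\epsilon$, for every $\epsilon>0$. So $\mu_m$ is concentrated on types of independent tuples. It is therefore the image of $\mu_1^{\otimes m}$ under the map of Lemma~\ref{lem:stable}(1).

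In $\mathbf L$, the type over $N$ of a random element has law $\mu_1$. Blocks are null, so $m$ random elements almost surely lie in distinct blocks and are independent over $N$. Their type thus has law $\mu_m$ as well.
\end{proof}

\subsection{Mass Transport and Colorings}

\begin{lemma}\label{lem:mtp}
$\mathbf L$ satisfies the Definable Mass Transport Principle.
\end{lemma}
\begin{proof}
Let $R,X,Y,a,b$ be as in the principle, and identify $p$ with $a_p$. Removing a null set from $X$ preserves the hypotheses and the value $\nu(X)$. So we may assume that $X\subseteq S_0$ and that $X$ avoids the blocks of the parameters of $R$. There are countably many formulas $\psi(x)$ over $N$, so we may also assume that each set $X\cap\psi(\mathbf L)$ is empty or has positive measure.

Suppose that $R(x,y)$ holds with $x\in X$ and $y\in Y$, and that $y$ is not in the block of $x$. By (F1), there is a formula $\psi$ over $N$ such that $R(x',y)\leftrightarrow\psi(x')$ for all $x'\in X$ that do not share a block with $y$. Then $X\cap\psi(\mathbf L)$ contains $x$, so it is uncountable. Hence $R(x',y)$ holds for infinitely many $x'\in X$, which is impossible. Thus every $R$-edge from $X$ to $Y$ has the form $(a_p,f(a_p))$ with $f\in\F$.

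For $f\in\F$, consider the Borel set
$$X_f=\{p\in X:\ f(a_p)\in Y\setminus\Gamma a_p\text{ and }R(a_p,f(a_p))\}.$$
For $p\in X_f$ the elements $s_f^j(a_p)$ are pairwise distinct. Otherwise (S3) would give $f(a_p)=\gamma_fs_f^j(a_p)\in\Gamma a_p$ for some $j$. All these elements have the same image under $f$, so at most $b$ of them lie in $X_f$. By the Poincar\'e recurrence theorem, $\mu(X_f)=0$. Remove all the sets $X_f$ from $X$.

The $R$-edges from $X$ to $Y$ now form a Borel subset of the orbit relation of $\Gamma$. Split it into countably many Borel pieces, each contained in the graph of an element of $\Gamma$. The domain and the range of each piece have equal measure. Summing over the pieces,
$$a\,\nu(X)\leq\int_X\deg^+{\rm d}\mu=\int_{Y\cap S_0}\deg^-{\rm d}\mu\leq b\,\nu(Y),$$
where $\deg^+$ and $\deg^-$ count these edges.
\end{proof}

\begin{lemma}\label{lem:lg}
$\mathbf L$ is a local-global limit of $(\mathbf A_n)$.
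\end{lemma}
\begin{proof}
Put $f[p]=f(a_p)$, and let $\theta$ send each element of $M_O$ to the type of the element of $M$ that it copies. Then $\mathbf L$ is charted, and by Lemmas~\ref{lem:profile} and~\ref{lem:fo} it remains to check $(*)$.

Let $c$ and $f_1,\dots,f_m$ be given, and let $\delta>0$. Choose $\B$-colorings $c_i$ with values in $[k]$ such that each set $E_i=\{p:c(f_i[p])\neq c_i(p)\}$ has measure less than $\delta$. Apply (S4). If $p\in B_{ij}\cap S_0$ and $q=\gamma_{ij}(p)$, then $f_i[p]=f_j[q]$ while $c_i(p)\neq c_j(q)$. So $p\in E_i$ or $q\in E_j$, which gives $\mu(B_{ij})<2\delta$.

Let $y\in A_n$. As the matching is maximal, all unmatched pairs $(x,i)$ with $f_i(x)=y$ have the same color $c_i(x)$. Let $c^n(y)$ be this color, or any color if there is no such pair. Then $c^n(f_i(x))=c_i(x)$ for $x\notin\bigcup_jB_{ij}$. Thus $(*)$ holds as soon as $2m\delta<\epsilon$.
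\end{proof}

\section{Definable Orders}

The obstruction outside monadic stability is a form of the well-known fact that the orbits of an aperiodic ergodic transformation cannot be linearly ordered in a Borel way. Call a linear order \emph{pseudofinite} if it has a first and a last element, every element but the last has a successor, and every element but the first has a predecessor.

\begin{lemma}\label{lem:noorder}
Let $\mathbf L$ be an infinite quotient modeling that satisfies the Definable Mass Transport Principle. Then no pseudofinite linear order on $L$ is definable with parameters.
\end{lemma}
\begin{proof}
Let $<$ be such an order. Let $s$ be its successor map, with the last element sent to the first. This is a definable permutation without periodic points. The principle, applied to $s$ and $s^{-1}$ with $a=b=1$, shows that $s$ preserves $\nu$.

The elements whose entire $s$-orbit has one-point fibers under $\pi$ form a conull invariant set, which we identify with a Borel subset of $Z$. On this set $s$ is a Borel automorphism. By ergodic decomposition it has an ergodic invariant probability measure $\rho$, and $\rho$ has no atoms.

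The function $h(x)=\rho\{y:y<x\}$ satisfies $h(s(x))=h(x)$ except at the last element. So it is constant almost everywhere. But by symmetry, a given one of two independent samples is the largest with probability $1/2$, and a given one of three with probability $1/3$. That is, $\int h\,{\rm d}\rho=1/2$ and $\int h^2\,{\rm d}\rho=1/3$, which no constant satisfies.
\end{proof}

A \emph{$k$-flip} of a graph is obtained by partitioning its vertices into $k$ parts and complementing the adjacency between some pairs of parts, possibly equal. An \emph{$r$-web} is obtained from the $r$-subdivision of a clique by making the neighborhood of each original vertex a clique. Dreier, Eleftheriadis, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk \cite{Dreier} proved that a hereditary class $\mathcal C$ that is not monadically stable satisfies one of the following.
\begin{enumerate}[(i)]
\item For every $n$, some graph in $\mathcal C$ has distinct vertices $a_1,\dots,a_n,b_1,\dots,b_n$ such that $a_i$ is adjacent to $b_j$ exactly when $i\leq j$.
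\item For some $k,r\geq2$, the class contains a $k$-flip of the $r$-subdivision of every clique, or it contains a $k$-flip of every $r$-web.
\end{enumerate}

\begin{lemma}\label{lem:order}
Let $\mathcal C$ be a hereditary class of graphs that is not monadically stable. Then there is a formula that, with suitable parameters, linearly orders the entire vertex set of arbitrarily large graphs in $\mathcal C$.
\end{lemma}
\begin{proof}
In case (i), restrict to the sets $A=\{a_i\}$ and $B=\{b_j\}$. By Ramsey's theorem we may assume that $A$ is always independent or always a clique. If it is independent, $B$ is the neighborhood of $a_1$. If it is a clique, $A$ is the closed neighborhood of $a_n$ with $b_n$ removed. So both sides are definable. Order each side by inclusion of the neighborhoods in the other side, and put $A$ before $B$.

In case (ii), number the original vertices of the clique. Color each pair by the sequence of parts of the flip met along its path, from the smaller end to the larger. Ramsey's theorem gives a homogeneous set $a_1<\dots<a_n<b_1<\dots<b_n$ with $n\geq5$ as large as we wish. Keep only the paths $P_{ij}$ from $a_i$ to $b_j$ with $i\leq j$. Let $G\in\mathcal C$ be the graph they induce, and let $H$ be the corresponding graph before the flip. Position along the paths divides the vertices into \emph{layers} $0,\dots,r+1$. Whether a pair is flipped depends only on its layers.

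We first define $H$ in $G$. As parameters take the vertices of $P_{11},\dots,P_{55}$, which give five representatives of each layer. In $H$, a vertex $v$ is equal or adjacent to at most two representatives of a given layer. Hence a majority vote in $G$ defines the set $\Lambda(v)$ of layers that are flipped with the layer of $v$. A pair $u,v$ is flipped if and only if some layer in $\Lambda(u)$ has a representative $w$ with $\Lambda(w)=\Lambda(v)$. This recovers $H$.

Now work in $H$. In the case of subdivisions, the $b_j$ are the vertices at distance $r+1$ from $a_1$. In the case of webs, they are the vertices at that distance whose neighborhood is a clique. The $a_i$ are defined from $b_n$ in the same way. The layer of a vertex is its distance to $\{a_1,\dots,a_n\}$, and the edges between distinct layers are exactly the edges of the paths.

We can therefore define which $a_i$ and $b_j$ are joined by one of the paths, and order the two extreme layers as in case (i). Order each inner layer lexicographically by the ends of the paths, and concatenate the layers.
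\end{proof}

\begin{thmtwo}
A hereditary class of graphs is monadically stable if and only if it admits, as $\FO$-limits or equivalently as local-global limits, quotient modelings that satisfy the Definable Mass Transport Principle. Such limits exist for every monadically stable class of finite structures with a countable relational signature.
\end{thmtwo}
\begin{proof}
We use the numbering of the introduction. Lemmas~\ref{lem:fo}, \ref{lem:mtp} and~\ref{lem:lg} give $(1)\Rightarrow(3)$, and passing to a subsequence gives $(3)\Rightarrow(2)$. Both arguments apply to arbitrary classes of $\lambda$-structures.

Suppose that (1) fails. Take an $\FO$-convergent sequence of the graphs of Lemma~\ref{lem:order}, with orders tending to infinity. Any $\FO$-limit is infinite and satisfies the sentence stating that some parameters define a pseudofinite linear order. By Lemma~\ref{lem:noorder}, (2) fails.
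\end{proof}

\section{Conclusion}

For monotone classes, nowhere denseness and bounded expansion are now both characterized by local-global limits. Nowhere denseness yields quotient modelings with mass transport. Bounded expansion is exactly what is needed for local-global limits whose whole vertex set is a standard Borel space.

Theorem~\ref{thm:ms} is the hereditary version of the first statement. We have not obtained a hereditary version of the second.

\begin{problem}
Are the hereditary classes of graphs that admit modelings as local-global limits exactly those that are first-order transductions of classes with bounded expansion?
\end{problem}

\end{document}
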